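\documentclass[a4paper,twocolumn]{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\maj}{\operatorname{maj}}
\newcommand{\step}[1]{\medskip\noindent{\em #1}}

\title{Upper bounds on the Vapnik-Chervonenkis dimension of the Ising-perceptron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\it {\bf Abstract.}
We prove that the VC dimension of the Ising perceptron with binary patterns equals the number $N$ of weights only for $N=1,3,7$. For all other odd $N$ it is at most $N-c\sqrt N$, with an absolute constant $c>0$. Shattered sets of quasi orthogonal patterns fall short of $N$ by a finite fraction.}

\vspace{0.5cm}
The Vapnik-Chervonenkis (VC) dimension tells how many examples a family of classifiers can label in every possible way \cite{vc}. For a network described by $N$ bits it cannot exceed $N$. This letter asks how closely the Ising perceptron with binary patterns can approach that limit.

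Given $p$ instances, count the output vectors $\sigma\in\{\pm1\}^p$ that the classifiers produce on them. The instances are {\em shattered} if all $2^p$ vectors occur. The growth function $\Delta(p)$ is the largest count over all choices of instances, and $d_{VC}$ is the largest $p$ with $\Delta(p)=2^p$.

A perceptron with weights $J$ assigns to the patterns $\xi^1,\dots,\xi^p$, the rows of a matrix $\Xi$, the outputs
\begin{equation}
 \sigma_\mu=\sign h_\mu,\qquad h=\Xi J .
\end{equation}
We call the $h_\mu$ fields. For real patterns $d_{VC}=N$, whether the weights are real \cite{cover} or restricted to $\pm1$ \cite{me}. Here both $J$ and the $\xi^\mu$ lie in $\{\pm1\}^N$. We take $N$ odd, so that no field vanishes. Even $N$ with a threshold $\pm1$ is equivalent to $N+1$ without one \cite{me}.

For this model Mertens \cite{m} proved $d_{VC}\ge(N+3)/2$ and found $d_{VC}=4,7,7$ for $N=5,7,9$ by exhaustive enumeration. Up to $N=31$ he obtained lower bounds from {\em quasi orthogonal} sets, in which distinct patterns have overlap $\pm1$. These bounds jump at $N=2^n-1$, but they do not reach $N$ again after $N=7$. Mertens and Engel \cite{me} raised the general lower bound to $(N+9)/2$ for $N\ge17$. The storage capacity $0.833$, predicted in \cite{km} and studied rigorously in \cite{ds,huang,shmalo}, refers to random patterns and gives no upper bound on $d_{VC}$. To our knowledge the only general upper bound so far is $d_{VC}\le N$.

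We prove three statements. First,
\begin{equation}\label{R1}
 d_{VC}=N\iff N\in\{1,3,7\}.
\end{equation}
Second, there is a constant $c'>0$ such that for large $N$ every shattered quasi orthogonal set has
\begin{equation}\label{R2}
 p\le(1-c')N .
\end{equation}
The third is the main result and assumes nothing about the patterns. There is a constant $c>0$ such that
\begin{equation}\label{R3}
 d_{VC}\le N-c\sqrt N\quad\text{for odd }N\ne1,3,7 .
\end{equation}
We do not compute $c$ or $c'$.

\medskip
We begin with (\ref{R1}). The case $N=1$ is trivial, and shattered sets of size $N$ for $N=3,7$ are given in \cite{m,me}. Conversely, let $N>1$ patterns be shattered. Then $J\mapsto\sigma$ is a bijection of the cube, so $\sigma$ is uniformly distributed if $J$ is. Put $T=\Xi^T\sigma$. Each $T_i$ and each $h_\mu$ is a sum of $N$ independent signs, hence
\[
 \sum_i\E J_iT_i=\sum_\mu\E|h_\mu|=\sum_i\E|T_i| .
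\]
Since $T_i$ is odd, this forces
\begin{equation}\label{dual}
 J_iT_i\ge1\quad\text{for all $i$ and all }J .
\end{equation}

Let two patterns agree in $a$ positions and differ in $b$. Negating one of them if necessary, we have $a>b$. Their outputs coincide iff $|S_a|>|S'_b|$, where $S_a$ and $S'_b$ are independent sums of $a$ and $b$ signs. This must have probability $\frac12$. For $a=b+1$ the probability is $\frac12+\frac12\Prob(S'_b=0)^2$. Replacing $a$ by $a+2$ changes $\Prob(|S_a|\le y)$, for $y\equiv b\bmod2$, by
\[
 \tfrac12\left[\Prob(S_a=y+1)-\Prob(S_a=y-1)\right],
\]
which is zero for $y=0$ and negative for $1\le y\le b$. So $b$ must be odd and $a=b+1$. Thus $N\equiv3\bmod4$, and the set is quasi orthogonal.

Changing signs of rows and columns of $\Xi$ preserves shattering. We may therefore assume that $\xi^1=(1,\dots,1)$ and that each pattern has an even number of entries $-1$. All overlaps are then $3\bmod4$, hence $-1$. Adding a zeroth column of ones gives $N$ orthogonal rows of length $n=N+1$. Complete them by an orthogonal last row $z$ of norm $\sqrt n$. The columns $c_0,\dots,c_N$ then have norm $\sqrt n$ too, so $z_l=\pm1$, and we can take $z_0=1$. We have obtained a Hadamard matrix whose first row and whose column $c_0$ consist of ones.

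Suppose $n\ge12$. For a set $F\subset\{0,\dots,N\}$ of size 3 or 5, let $\maj_F=\sign\sum_{i\in F}c_i$, taken componentwise. Choose $J_i=-1$ for $i\in F\setminus\{0\}$ and $J_i=1$ otherwise. Then $\sigma_1=1$. For $2\le\mu\le N$ we have $h_\mu=-1-2\sum_{i\in F\setminus\{0\}}c_i(\mu)$, so $\sigma_\mu=-\maj_F(\mu)$. For $l\notin F\cup\{0\}$, eq.~(\ref{dual}) now reads
\begin{equation}\label{majineq}
 c_l\cdot\maj_F\le1+z_l\sign\sum_{i\in F}z_i .
\end{equation}

Let $q_{ijkl}=c_l\cdot(c_ic_jc_k)$, with componentwise products. For $F=\{i,j,k\}$ we have $2\maj_F=c_i+c_j+c_k-c_ic_jc_k$. So (\ref{majineq}) gives $q_{ijkl}\ge-4$ for any four distinct indices. It gives $q_{ijkl}\ge0$ if, at one of the nonzero indices, $z$ is opposite to its majority over the other three. Moreover $q_{ijkl}\equiv n\bmod8$, because the entries of
\[
 (1+c_ic_j)(1+c_ic_k)(1+c_ic_l)
\]
are 0 or 8 and add up to $n+q_{ijkl}$. Finally, expand $c_ic_jc_k$ in the orthogonal basis of columns. Its first entry and its norm give
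\begin{equation}\label{sums}
 \sum_lq_{ijkl}=n,\qquad\sum_lq_{ijkl}^2=n^2,
\end{equation}
where the terms $l=i,j,k$ vanish. There are two cases.

{\em First case:} $n\equiv4\bmod8$. Half of the $z_l$ are positive, so there are nonzero indices $i,j,k$ with $z_i=z_j=1$ and $z_k=-1$. For each of the other $n-3$ indices $l$ we get $q_{ijkl}\ge0$, hence $q_{ijkl}\ge4$. This contradicts (\ref{sums}).

{\em Second case:} $n\equiv0\bmod8$. Now all $q_{ijkl}\ge0$, and (\ref{sums}) shows that every product of three distinct columns is a column. Since $c_0$ is the identity, the columns form a group of order $n\ge16$. Label four independent elements $c_1,\dots,c_4$, and take $F=\{0,\dots,4\}$ and $c_l=c_1c_2c_3c_4$. The majority of five signs is a combination of their odd products, and the product of all five has coefficient $\frac38$. These products are distinct columns. So $c_l\cdot\maj_F=3n/8\ge6$, contrary to (\ref{majineq}).

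This proves (\ref{R1}).

\medskip
We turn to large $N$. Both (\ref{R2}) and (\ref{R3}) are proved by contradiction, so consider a sequence of shattered sets with $N\to\infty$ and
\[
 N-p\le t,\qquad1\le t=o(N).
\]
We pass to subsequences whenever convenient. For every output vector fix one weight vector that realizes it. From now on $\sigma$ is uniformly random and $J$ is the weight vector fixed for it. Thus $J$ is uniform on at least $2^{N-t}$ points, and its entropy is $H(J)\ge(N-t)\ln2$. When patterns are discarded below, this random pair $(\sigma,J)$ is kept.

We write $G_\mu$ for a row of a matrix $G$, $\|G\|$ for its operator norm and $\|G\|_F$ for its Frobenius norm. Bounds on rows and entries are uniform. The symbol $Z$ denotes a standard normal variable, and $\tilde J$ is always uniform on the whole cube. Five standard facts are needed.

(i) For any discrete random variable $Y$, one can construct $\tilde J$ independent of $Y$ with
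\[
 \E\|J-\tilde J\|^2\le\sqrt{8N\,(N\ln2-H(J|Y))}.
\]
This is Marton's inequality \cite{marton}, applied for each value of $Y$.

(ii) For an orthogonal projection $\Pi$ of rank $r$, $\Prob(\|\Pi\tilde J\|^2\le r/2)\le2e^{-c_1r}$, with $c_1>0$ absolute. This follows from the Hanson-Wright inequality \cite{rv}.

(iii) For $y\in\mathbb R^N$ and 1-Lipschitz $f$, the means of $f(y\cdot\tilde J)$ and $f(\|y\|Z)$ differ by at most $\max_i|y_i|$ \cite{goldstein}.

(iv) As $u$ runs through an $r$-dimensional subspace of $\mathbb R^p$, the set $\{\mu:u_\mu>y\}$ takes at most $\sum_{j\le r+1}\binom pj$ values for each fixed $y$ \cite{cover,sauer}. Let $[u]$ be $u$ rounded up to multiples of $1/\ell$ and clipped to $[-\ell,\ell]$. If $r=o(N)$ and $\ell\to\infty$ slowly enough, it follows that $[u]$ takes only $e^{o(N)}$ values.

(v) For a subspace of $\mathbb R^N$ of dimension $o(N)$, there are $o(N)$ coordinates outside which every vector $y$ of the subspace has $|y_i|\le o(1)\|y\|$. Indeed $y_i^2\le\Pi_{ii}\|y\|^2$ for the projection $\Pi$ onto the subspace, and $\sum_i\Pi_{ii}=o(N)$.

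Call a sequence of matrices $G$, with $N$ columns and at most $N$ rows, {\em diffuse} if its rows have norm $O(1)$, its entries are $o(1)$, $t\|G\|^4=o(N)$, and for every $\eta>0$ there is a $K$ such that for large $N$
\begin{equation}\label{split}
 G=B+R,\quad\|B\|\le K,\quad\|R\|_F^2\le\eta N .
\end{equation}
This property survives deleting rows, setting columns to zero, and multiplying rows by bounded factors. The next three steps describe the fields of diffuse matrices.

\step{(A) If $G$ is diffuse and $Y$ is a function of $J$ with $e^{o(N)}$ values, there is a $\tilde J$ independent of $Y$ with}
\[
 \E\|J-\tilde J\|^2+\E\|G(J-\tilde J)\|^2=o(N).
\]

Take $\tilde J$ from (i). The first term is then $o(N)$, and so is $\E\|B(J-\tilde J)\|^2$ for any decomposition (\ref{split}). Also $\E\|R\tilde J\|^2\le\eta N$. A second use of (i), with constant $Y$, gives a uniform $\hat J$ with
\[
 \E\|R(J-\hat J)\|^2\le(\|G\|+K)^2\sqrt{8Nt}=o(N).
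\]
Hence $\E\|RJ\|^2\le2\eta N+o(N)$. Since $\eta$ is arbitrary, (A) follows.

\step{(B) Let $U$ have rank $o(N)$ and let $G$ be diffuse, both with rows indexed by a finite fraction of the patterns. For a uniformly random such index $\mu$, along a subsequence,}
\[
 (\sigma_\mu,\,U_\mu J,\,\|G_\mu\|,\,G_\mu J)\to(s,u,g,gZ)
\]
{\em in law. Here $u\in[-\infty,\infty]$, $Z$ is independent of $(u,g)$, and $\E(s|u,g)=0$.}

Put $Y=[UJ]$ as in (iv). In the compact space $[-\infty,\infty]$ we may replace $U_\mu J$ by $Y_\mu$. By (A) we may replace $G_\mu J$ by $G_\mu\tilde J$. Given $\mu$ and $Y$, the law of the latter is within $o(1)$ of that of $\|G_\mu\|Z$, by (iii). This gives the form of the limit. The outputs are independent, so Pinsker's inequality and the superadditivity of mutual information give
\[
 \sum_\mu\E\left[\E(\sigma_\mu|Y)^2\right]\le2\sum_\mu I(\sigma_\mu;Y)\le2H(Y).
\]
The right side is $o(N)$, hence $\E(s|u,g)=0$.

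\step{(C) There is no diffuse $G$ with $N-o(N)$ rows, all of norm 1, such that $\Prob(\sigma_\mu\ne\sign G_\mu J)\to0$ for random $\mu$.}

Suppose there is. We first derive an approximate form of (\ref{dual}). Take $\tilde J$ from (A) and put $x=G\tilde J$. By (iii), $(\sigma_\mu,x_\mu)\to(\sign Z,Z)$ in law. Since $\E x_\mu^2=1$, we get $\E\,\sigma\cdot GJ=\kappa N+o(N)$, where $\kappa=\E|Z|=\sqrt{2/\pi}<0.8$.

Let $T=G^T\sigma$, and let $n_i$ be the norm of column $i$ of $G$. Then $\sum_in_i^2\le N$, so $\sum_in_i\le N$. Applying (iii) to the independent signs $\sigma_\mu$ gives
\begin{align*}
 \kappa N+o(N)&=\sum_i\E J_iT_i\le\sum_i\E|T_i|\\
 &\le\kappa\sum_in_i+o(N)\le\kappa N+o(N).
\end{align*}
All these quantities therefore agree up to $o(N)$. In particular $\sum_i(n_i-1)^2=o(N)$. For a uniformly random coordinate $i$ we conclude that
\begin{equation}\label{half}
 n_i\to1,\qquad J_iT_i\to|Z|\quad\text{in law}.
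\end{equation}
So $T_i$ must change sign with $J_i$, even when $|T_i|$ is large. We show that a single weight cannot move it that far.

Fix (\ref{split}) with $\eta=10^{-6}$. Put $\phi(y)=\tanh\lambda y$, with $\lambda$ fixed and so large that $K^2\,\E(\sign Z-\phi(Z))^2\le\eta/2$. Define $\tilde T=B^T\phi(x)$, a function of $\tilde J$ alone. From
\[
 T-\tilde T=R^T\sigma+B^T(\sigma-\phi(x))
\]
we get $\E\|T-\tilde T\|^2\le(3\eta+o(1))N$. Hence $|T_i-\tilde T_i|>0.03$ has probability below $0.004$ for large $N$. Also $\Prob(\tilde J_i\ne J_i)\to0$ and $\Prob(|Z|>2.03)>0.042$. By (\ref{half}), the variable $a=\tilde J_i\tilde T_i$ satisfies
\[
 \Prob(a>2)>0.037,\qquad\Prob(a<-0.1)<0.005 .
\]
Let $a'$ be the value of $a$ after $\tilde J_i$ is flipped. It has the same law as $a$, so
\begin{equation}\label{toolarge}
 \Prob(a+a'>1.9)>0.03 .
\end{equation}

On the other hand, Taylor's formula gives
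\[
 a+a'=2\sum_\mu B_{\mu i}G_{\mu i}\phi'(x_\mu)+O\Big(\sum_\mu|B_{\mu i}|G_{\mu i}^2\Big).
\]
The error is $O(Kn_i\max_\mu|G_{\mu i}|)$ and tends to zero in probability. Insert $B=G-R$. We have $\phi'\ge0$ and $\int\phi'=2$, so $\E\phi'(Z)\le\kappa$, and $\E\phi'(x_\mu)<1$ for all $\mu$ by (iii). The term containing $R$ thus has mean modulus at most $2\|R\|_F\|G\|_F/N\le0.002$. Its modulus exceeds $0.25$ with probability at most $0.008$.

What remains is $2W_i$, where $W_i=\sum_\mu G_{\mu i}^2\phi'(x_\mu)$. Given $i$, the mean of $W_i$ is $n_i^2(\E\phi'(Z)+o(1))$. To see that $W_i$ concentrates, take another decomposition $G=B'+R'$ as in (\ref{split}), with constants $\eta',K'$. Let $W_i'$ be $W_i$ with $x$ replaced by $x'=B'\tilde J$. The rows of $G$ have norm 1, so for random $i$
\[
 \E|W_i-W_i'|\le\frac{\|\phi''\|_\infty}N\sum_\mu\|R'_\mu\|\le\|\phi''\|_\infty\sqrt{\eta'} .
\]
Flipping $\tilde J_j$ changes $W_i'$ by at most
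\[
 2\Big|\sum_\mu G_{\mu i}^2\phi''(x'_\mu)B'_{\mu j}\Big|
 +2\|\phi'''\|_\infty\sum_\mu G_{\mu i}^2B_{\mu j}'^2 .
\]
The matrix with entries $B_{\mu j}'^2$ has row and column sums, and hence norm, at most $K'^2$. So the squares of these changes sum over $j$ to $O(\sum_\mu G_{\mu i}^4)$. By the Poincar\'e inequality on the cube \cite{od}, this bounds the variance of $W_i'$ for fixed $i$. Its average over $i$ is $o(1)$.

Since $\eta'$ is arbitrary, $2W_i\to2\E\phi'(Z)<1.6$ in probability. Hence $\Prob(a+a'>1.9)\le0.008+o(1)$. This contradicts (\ref{toolarge}) and proves (C).

\medskip
Statement (\ref{R2}) follows at once. A quasi orthogonal set has $\|\Xi\Xi^T\|\le N+p-1<2N$. If such sets of size $N-o(N)$ were shattered, $G=\Xi/\sqrt N$ would be diffuse and violate (C). The same argument applies whenever $\|\Xi\|=O(\sqrt N)$.

General patterns can be strongly correlated, and (C) does not apply to them directly. Consider the $N$ patterns obtained from $(1,\dots,1)$ by negating one entry, a variant of the set in \cite{m}. They give $\sigma=-J$ whenever $\sum_iJ_i=\pm1$. So $\Delta(N)$ is at least of order $2^N/\sqrt N$, and a proof of (\ref{R3}) has to find rare outputs that cannot be realized.

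In view of (\ref{R1}), it suffices to prove (\ref{R3}) for large $N$. We therefore assume from now on that
\[
 t=o(\sqrt N)
\]
and derive a contradiction. Two further steps reduce the patterns to a sum of low rank, diffuse and sparse parts.

\step{(D) If $X$ has at most $N$ rows, of norm $O(1)$, and entries $o(1)$, then along a subsequence $X$ is the sum of a matrix of rank $o(N)$ and a diffuse matrix.}

Let $s_j$ be the singular values of $X$, and put $f_N(K)=N^{-1}\sum_{s_j>K}s_j^2$. These functions are uniformly bounded and nonincreasing. Along a subsequence $f_N(K)\to f(K)$ for all integers $K$. Choose $K_N\to\infty$ so slowly that $K_N\le N^{1/8}$ and $f_N(K_N)\to f(\infty)$.

Let $\Pi$ project onto the right singular vectors with $s_j>K_N$. Its rank is $O(N/K_N^2)=o(N)$. The matrix $X(1-\Pi)$ has norm at most $N^{1/8}$. It satisfies (\ref{split}), because $f_N(K)-f_N(K_N)\to f(K)-f(\infty)$, which is small for large $K$. By (v), the entries of $X\Pi$ are $o(1)$ outside $o(N)$ columns. Setting these columns of $X(1-\Pi)$ to zero gives the diffuse matrix, and proves (D).

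\medskip
Fix $0<\gamma<\frac14$ so small that the binary entropy obeys $H_2(2\gamma)\le c_1/8$, in nats. Define the {\em scale} $w_\mu\ge1$ of a pattern as the largest number with $\Prob(|h_\mu|\ge w_\mu)\ge\gamma$. Then $\Prob(|h_\mu|>w_\mu)<\gamma$.

\step{(E) There is a subspace $V$ of dimension $o(\sqrt N)$ such that all but $o(N)$ patterns satisfy $\operatorname{dist}(\xi^\mu,V)\le4w_\mu$.}

Suppose that each of $q$ patterns is at distance more than $4w_\mu$ from the span of the other $q-1$. We claim that $q=O(t)$. With probability at least $\frac12$, at most $2\gamma q$ of them have $|h_\mu|>w_\mu$. There are at most $e^{H_2(2\gamma)q}$ possible exceptional sets. So some fixed $q'\ge q/2$ of the patterns all have $|h_\mu|\le w_\mu$ with probability at least $\frac12e^{-c_1q/8}$.

Let $A$ have these $q'$ vectors $\xi^\mu/w_\mu$ as rows. The diagonal entries of $(AA^T)^{-1}$ are the inverse squared distances of each row from the span of the others (cf.\ \cite{tv}). Its trace is therefore at most $q'/16$, and $r\ge q'/2$ singular values of $A$ have square at least 8. Let $\Pi$ project onto their right singular vectors. On the event just described,
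\[
 8\|\Pi J\|^2\le\|AJ\|^2\le q'\le2r .
\]
Every event is at most $2^t$ times as likely for $J$ as for $\tilde J$. So (ii) gives $\frac12e^{-c_1q/8}\le2^{t+1}e^{-c_1q/4}$, which proves the claim.

Now choose $k$ with $t\ll k\ll\sqrt N$, and draw $k+1$ patterns independently at random. By the claim, only $O(t)$ of them can be farther than $4w_\mu$ from the span of the other $k$. By symmetry this happens to the last one with probability $O(t/k)=o(1)$. The span of the first $k$, for a suitable draw, is the space $V$ required in (E).

\medskip
Discard the exceptional patterns of (E), and write
\[
 \xi^\mu=L_\mu+S_\mu,\quad L_\mu\in V,\quad\|S_\mu\|\le4w_\mu .
\]
We now use that the patterns are binary:
\[
 L_{\mu i}^2-1=S_{\mu i}^2-2\xi^\mu_iS_{\mu i}.
\]
As a vector indexed by $i$, the right side has norm at most $24w_\mu^2$. The left side lies in a fixed space of dimension at most $1+k^2=o(N)$. (Bounding the rank of an entrywise polynomial in this way is a familiar device, see \cite{alon}.) By (v) there is a set $I$ of $o(N)$ coordinates such that
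\begin{equation}\label{square}
 |L_{\mu i}^2-1|\le o(1)\,w_\mu^2\qquad(i\notin I).
\end{equation}

Along a subsequence, either the scales of all but $o(N)$ patterns tend to infinity uniformly, or the scales of a finite fraction stay bounded. We treat these cases in turn.

\medskip
{\em First case: large scales.} Keep the $N-o(N)$ patterns whose scales tend to infinity. By (\ref{square}), $|S_{\mu i}|\le2+o(1)w_\mu$ for $i\notin I$. So (D) applies to the rows $S_\mu/w_\mu$ with the columns in $I$ set to zero. All other contributions to $\xi^\mu/w_\mu$ have rank $o(N)$, and we obtain
\[
 \xi^\mu/w_\mu=U_\mu+G_\mu
\]
with $U$ of rank $o(N)$ and $G$ diffuse.

In the limit (B) we have $s(u+gZ)\ge0$. Where $g>0$ this means $s=\sign(u+gZ)$, and $\E(s|u,g)=0$ forces $u=0$. Where $g=0$, a nonzero $u$ would determine $s$, so again $u=0$.

Each single pattern has $|U_\mu J+G_\mu J|\ge1$ with probability at least $\gamma$. This condition is closed, so in the limit $\Prob(|gZ|\ge1\,|\,g)\ge\gamma$. By Chebyshev's inequality $g^2\ge\gamma$ almost surely. Delete the $o(N)$ rows of $G$ with norm below $\sqrt\gamma/2$, and normalize the others. The resulting matrix is diffuse, and its fields have the signs $\sigma_\mu$ with probability tending to 1. This contradicts (C).

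\medskip
{\em Second case: bounded scales.} Keep a finite fraction of the patterns with $w_\mu\le D$, where $D$ is a fixed integer. By (\ref{square}), $L_{\mu i}$ is within $o(1)$ of $\pm1$ for $i\notin I$. For such $i$ define
\begin{align*}
 M_{\mu i}&=\tfrac12(\xi^\mu_i-\sign L_{\mu i})\in\{0,\pm1\},\\
 X_{\mu i}&=\sign L_{\mu i}-L_{\mu i},
\end{align*}
and set both to zero for $i\in I$. Then $X$ has entries $o(1)$, and $|X_{\mu i}|\le|S_{\mu i}|$. If $M_{\mu i}\ne0$ then $|S_{\mu i}|\ge1$, so each row of $M$ has at most $m=16D^2$ nonzero entries.

We can arrange that a finite fraction of the rows of $M$ have pairwise disjoint supports, empty ones being allowed. Take a maximal family of this kind. If it has $o(N)$ members, their supports cover $o(N)$ coordinates, and these meet every nonempty support. Add them to $I$. This shrinks every nonempty support, so after at most $m$ repetitions we have a family $\mathcal K$ with $\liminf|\mathcal K|/N>0$. Remove one pattern from $\mathcal K$ and call it $v$.

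On the rows in $\mathcal K$, the matrix $\Xi-2M$ has entries $\pm1$ and differs from $X$ by a matrix of rank $o(N)$. By (D),
\[
 \Xi-2M=U+G
\]
with $U$ of rank $o(N)$ and $G$ diffuse. The number $U_\mu J+G_\mu J$ is an integer. In the limit (B) we thus have $u+gZ\in\mathbb Z$ whenever $u$ is finite, and so $g=0$ on that event. For each single pattern, this integer has modulus at most $D+2m$ with probability at least $1-\gamma$. Hence $u$ is finite with conditional probability at least $1-\gamma$ given $g$. It follows that $g=0$ almost surely, that is, $\|G\|_F^2=o(N)$.

Write $\|G\|_F^2=\epsilon^4N$ with $\epsilon\to0$. At most $\epsilon^2N$ singular values of $G$ exceed $\epsilon$. Moving that part of $G$ into $U$, we may assume $\|G\|\le\epsilon$.

For the rest of the proof, $J$ ranges over the whole cube. Let $\theta(J)$ be the vector $(\Xi-2M)J$ of odd integers, clipped to $[-2m-1,2m+1]$. Then
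\begin{equation}\label{local}
 \sigma_\mu=\sign(\theta_\mu(J)+2M_\mu J),\qquad\mu\in\mathcal K .
\end{equation}
For every $J$ we have $\|GJ\|^2\le\epsilon^2N$, so only $o(N)$ components of $GJ$ exceed $\frac14$ in modulus. Once these positions are specified, $[UJ]$ determines all other components of $\theta(J)$. By (iv), $\theta(J)$ ranges over a set $\Theta$ of only $e^{o(N)}$ vectors.

Thus, apart from a choice of thresholds, the outputs in $\mathcal K$ depend on disjoint small groups of weights. We show that they cannot all be prescribed while $v$ is given the output $-1$.

Let $\Prob_\beta$ be the law under which the $J_i$ are independent with means $-\beta v_i$. Put $\zeta=2^{-m}$. Let $\tau_\mu$ be the sign of $M_\mu\cdot v$, or 1 if that number is zero. For fixed $\theta\in\Theta$ define
\[
 y_\mu(\theta)=\tau_\mu\,\E_\beta\sign(\theta_\mu+2M_\mu J).
\]
At $\beta=0$ its modulus is $\Prob_0(|2M_\mu J|<|\theta_\mu|)$. This is at least $\zeta$, unless $\theta_\mu=\pm1$ and $M_\mu$ has a support of odd size. In that remaining case the output is the majority of the signs $M_{\mu i}J_i$, and its correlation with each of them is the same number $\iota\ge\zeta$. Then
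\[
 y_\mu(\theta)=-\beta\,\iota\,|M_\mu\cdot v|+O(\beta^2),
\]
and $|M_\mu\cdot v|\ge1$, being the modulus of a sum of an odd number of signs. For all $\beta>0$ below a bound depending only on $m$, we therefore have
\begin{equation}\label{alt}
 |y_\mu(\theta)|\ge\zeta/2\quad\text{or}\quad y_\mu(\theta)\le-\beta\zeta/2 .
\end{equation}

Take any $\pi\in\{\pm1\}^{\mathcal K}$. Because the original set is shattered, at least $2^{p-|\mathcal K|-1}$ weight vectors produce $\pi$ on $\mathcal K$ and have $v\cdot J<0$. Each of them has $\Prob_\beta$-probability at least $2^{-N}(1-\beta^2)^{N/2}$. Each also satisfies (\ref{local}) with some $\theta\in\Theta$. The supports are disjoint, so a union bound over $\Theta$ gives
\[
 2^{-t-1}(1-\beta^2)^{N/2}\le\sum_{\theta\in\Theta}\prod_{\mu\in\mathcal K}\big(1+\pi_\mu\tau_\mu y_\mu(\theta)\big).
\]
Take square roots, using $\sqrt{a+b}\le\sqrt a+\sqrt b$. Then average over independent $\pi_\mu$ with means $\delta\tau_\mu$, where $\delta=\zeta/32$. The result is
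\begin{equation}\label{final}
 e^{-o(N)}(1-\beta^2)^{N/4}\le\sum_{\theta\in\Theta}\prod_{\mu\in\mathcal K}\Gamma(y_\mu(\theta)),
\end{equation}
where
\begin{align*}
 \Gamma(y)&=\tfrac{1+\delta}2\sqrt{1+y}+\tfrac{1-\delta}2\sqrt{1-y}\\
 &\le1-\frac{y^2}8+\frac{\delta y}{\sqrt{1+y}+\sqrt{1-y}} .
\end{align*}
The first alternative in (\ref{alt}) gives $\Gamma\le1-y^2/16\le1-\zeta^2/64$. The second gives $\Gamma\le1-\delta|y|/2\le1-\beta\zeta^2/128$. Since $|\Theta|=e^{o(N)}$, eq.~(\ref{final}) implies
\[
 \frac{\beta\zeta^2}{128}\,\frac{|\mathcal K|}N\le-\frac14\ln(1-\beta^2)+o(1).
\]
The left side is linear in $\beta$ and the right side is quadratic. So this fails for small fixed $\beta$ and large $N$.

Both cases are impossible, and (\ref{R3}) is proved.

\medskip
The perfect shattering found at $N=7$ therefore never recurs, and the deficit $N-d_{VC}$ grows without bound along every sequence of odd sizes, including $N=2^n-1$. For the quasi orthogonal sets built from Hadamard matrices in \cite{m,me}, the deficit is proportional to $N$.

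The exponent $\frac12$ in (\ref{R3}) comes from the step leading to (\ref{square}), which needs $(\dim V)^2=o(N)$. We do not claim that it is optimal. In particular, our argument does not decide whether $d_{VC}/N$ stays bounded away from 1 for arbitrary binary patterns.

\end{document}
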